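\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\newtheorem*{thmi}{Theorem}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{num}[thm]{}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{thm}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\renewcommand{\AA}{\mathbb A}
\newcommand{\BB}{\mathbb B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}

\title{Runge approximation in singular cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Runge theorem for holomorphic maps with singular targets. Let $C$ be a rationally connected affine variety defined by weighted homogeneous equations, with arbitrary singularities. Every holomorphic map from a compact convex subset of $\CC^m$ to $C$, whose image does not lie entirely in the singular locus, is a uniform limit of entire maps $\CC^m\to C$. Finitely many jets may be prescribed. If $C$ is stably rational, approximation by polynomial maps is possible. This applies to cones over Fano manifolds, quotient singularities, determinantal varieties and nilpotent cones. The main tool is a smooth model of the target, adapted to the given map, which we obtain by deformation to the normal cone.
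\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{Historical background.}
By the theorems of Runge and Oka--Weil, holomorphic functions near a compact convex set $K\subset\CC^m$ are uniform limits of entire functions. Suppose that the functions satisfy polynomial equations. Can the approximating functions be made to satisfy them too?

When the equations define a manifold, this is the subject of Oka theory. Gromov gave a geometric sufficient condition \cite{Gro}. Forstneri\v c showed that a positive answer for all $K$ and $m$, the \emph{convex approximation property}, implies the Oka principle for maps from Stein manifolds \cite{ForCAP,ForBook}.

For singular equations there are two general theorems. Artin approximates formal solutions by convergent ones \cite{Artin}, and Lempert approximates holomorphic solutions near $K$ by Nash solutions near $K$ \cite{Lem}. Neither enlarges the domain of a solution. The problem of extending Oka theory to singular targets was taken up by L\"ark\"ang and L\'arusson \cite{LL}, who treated affine toric varieties.

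\subsection*{Main problem.}
We study the approximation problem for \emph{cones}, that is, for affine varieties defined by weighted homogeneous equations.

The difficulty comes from the maps which meet the singular locus. For $m\ge2$, such a map need not lift to a resolution, and a small perturbation need not move it off the singular locus. This already happens for the quadric cone of dimension two (Example~\ref{ex:hopf}). Moreover, the smooth locus of a cone may carry very few entire curves, so that approximating maps are forced through the vertex even when the given map avoids it (Example~\ref{ex:237}). Thus one cannot simply apply Oka theory to the smooth locus or to a resolution.

\subsection*{Main construction.}
A holomorphic map from a connected neighbourhood of $K$ to a variety $C$ will be called \emph{admissible} if its image is not contained in $\Sing C$.

\begin{thmi}[Theorems \ref{thm:main} and \ref{thm:poly}]
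Let $C\subset\CC^d$ be a cone, $K\subset\CC^m$ a compact convex set, $F:K\to C$ an admissible holomorphic map, and $\varepsilon>0$.
\begin{enumerate}
\item If $C$ is rationally connected, there is an entire map $G:\CC^m\to C$ with $|G-F|<\varepsilon$ on $K$. It can be chosen to agree with $F$ to any given finite order at finitely many given points of $K$.
\item If $C$ is stably rational, there is a polynomial map $G:\CC^m\to C$ with $|G-F|<\varepsilon$ on $K$.
\end{enumerate}
\end{thmi}

The hypotheses on $C$ concern only its function field, and $C$ need not be normal. Admissibility cannot be dropped (Example~\ref{ex:admissible}).

The proof replaces the resolution by a model which depends on $F$. Using deformation to the normal cone, we show that $F$ lifts holomorphically to a smooth variety birational to $C\times\AA^M$, for some $M$ (Theorem~\ref{thm:lift}). On a compactification of this model, rational curves allow us to enlarge the domain in one direction, at the cost of poles and points of indeterminacy. Multiplying by a function close to $1$ on $K$ turns the result into a holomorphic map to $C$. The new map meets the singular locus in new places, so we pass to a new model and repeat.

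\subsection*{Further applications.}
For a smooth complete intersection in $\PP^N$ whose degrees have sum at most $N$, all holomorphic solutions of the defining equations near $K$ are limits of entire solutions (Example~\ref{ex:fano}). Holomorphic matrices of bounded rank, and holomorphic nilpotent matrices, are limits of polynomial matrices of the same kind (Example~\ref{ex:matrices}). We also obtain a form of Artin's theorem in which the solutions are entire (Corollary~\ref{cor:artin}).

\subsection*{Related work and further developments.}
The closest earlier results on singular targets that we know are \cite{LL} and \cite{Lem}. Our use of Popescu's theorem follows \cite{Lem}. The substitution in Proposition~\ref{prop:model} is that of Tougeron's implicit function theorem \cite{Tou}. Cones with the vertex removed are studied by Kaliman and Zaidenberg \cite{KZ}.

Smooth rationally connected targets have received much attention. Campana and Winkelmann constructed dense entire curves in them \cite{CW}, and Du, Guo and Xie proved approximation for one-dimensional sources \cite{DGX}. An, Du, Guo, Wang and Xie give local criteria for the Oka property and consider rationally connected varieties from that point of view \cite{ADGWX}. Kusakabe and Miyazaki obtain meromorphic approximation for smooth algebraically elliptic targets \cite{KM}.

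We claim no novelty for statements about smooth targets. The one needed for part (1) is proved in Section~\ref{sec:construction}, independently of these papers. That proof adapts the comb smoothing of Koll\'ar, Miyaoka and Mori \cite{KMM}, Koll\'ar's combs with conjugate teeth \cite{KolLocal}, and Forstneri\v c's gluing of sprays \cite{ForBook}. Approximation by attaching many spheres also appears in Gournay's work \cite{Gou}. Part (2) uses theorems of Banecki \cite{Ban} and Forstneri\v c \cite{ForFlex}.

We do not treat arbitrary Stein sources, nor cones over Calabi--Yau manifolds.

\subsection*{Contents.}
Section~\ref{sec:models} constructs the smooth models. Section~\ref{sec:construction} enlarges the domain of a map into a smooth target. Section~\ref{sec:main} combines the two and gives examples.

\subsection*{Conventions.}
\begin{enumerate}
\item Varieties are irreducible, reduced and quasi-projective over $\CC$. A variety is \emph{rationally connected} if its smooth projective birational models are.
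\item A \emph{cone} is a closed subvariety $C\subset\CC^d$ stable under an action $\lambda\cdot x=(\lambda^{w_1}x_1,\dots,\lambda^{w_d}x_d)$, with integers $w_j\ge1$.
\item A map is holomorphic on a compact set if it is so on a neighbourhood of that set.
\item We use the maximum norm on $\CC^n$, with open unit polydisc $\BB$. Projective manifolds carry the metric induced by a projective embedding.
\item A morphism $c:\PP^1\to Y$ is \emph{free} if $c^*T_Y$ is globally generated, and \emph{very free} if $c^*T_Y$ is ample.
\end{enumerate}

\section{Holomorphic maps and smooth models}\label{sec:models}

\subsection{Analytic preliminaries}
In this subsection $Y\subset\PP^N$ is a smooth projective variety of dimension $n$.

\begin{num}\label{num:mero}
A meromorphic map $\gamma$ from a complex manifold to $Y$ is given locally by holomorphic homogeneous coordinates, not all identically zero. It is holomorphic outside a closed analytic set, its indeterminacy set. If $u$ is a holomorphic map from a connected manifold, with image not contained in that set, then $\gamma\circ u$ is meromorphic.
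\end{num}

\begin{num}\label{num:chart}
Let $L\subset\CC^k$ be compact and convex, and $f:L\to Y$ holomorphic. There is a holomorphic map
\[
E:L\times\overline\BB\to Y,\qquad E(z,0)=f(z),
\]
such that every $E(z,\cdot)$ is an embedding. Indeed, $f^*T_Y$ is trivial near $L$, and the graph of $f$ has a fibre-preserving tubular neighbourhood \cite[\S3.3]{ForBook}. We call $E$ a \emph{chart along $f$}.
\end{num}

\begin{num}\label{num:inverse}
Let $H(z,s)$ be a holomorphic map to $Y$, defined near $L\times\{0\}\subset\CC^k\times\CC^a$. Assume that $\partial_sH(z,0)$ is surjective for all $z\in L$. Then there is a holomorphic map $S(z,x)$, defined for $z$ near $L$ and $x$ near $H(z,0)$, such that
\[
H(z,S(z,x))=x,\qquad S(z,H(z,0))=0.
\]
To see this, choose a holomorphic complement to $\ker\partial_sH(z,0)$ by Cartan's Theorem B, and apply the inverse function theorem on it.
\end{num}

\begin{lm}\label{lm:rational}
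Let $U$ be a complex manifold, $D\subset\PP^1$ a disc, and $\gamma:U\times D\to Y$ a holomorphic map. Suppose that, for $z$ in a dense subset of $U$, the map $\gamma(z,\cdot)$ extends to a morphism $\PP^1\to Y$ of degree at most $e$. Then $\gamma$ extends meromorphically to $U\times\PP^1$.
\end{lm}

\begin{proof}
The assertion is local on $U$. Choose an affine coordinate $u$ on $\PP^1$ centred at a point of $D$. Locally, each affine coordinate of $\gamma$ is a series $g=\sum g_j(z)u^j$.

The equation $Qg=P$, for polynomials $P,Q$ in $u$ of degree at most $e$, is a linear system in $2e+2$ unknowns. It has a nonzero solution for a dense set of $z$, so its minors of size $2e+2$ vanish identically. By Cramer's rule it has a nonzero solution with coefficients holomorphic in $z$. Then $Q\ne0$ and $g=P/Q$.
\end{proof}

\subsection{Deformation to the normal cone}

\begin{num}\label{num:deformation}
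Let $W\subset\AA^M$ be a smooth closed subvariety, with ideal $I\subset\CC[z]$. Its deformation space is
\[
D_W=\Spec\CC[z,t][I/t];
\]
see \cite[Chap.~5]{Ful}. The morphism $t:D_W\to\AA^1$ is smooth, and over $\{t\ne0\}$ the space $D_W$ is $\AA^M\times(\AA^1\smallsetminus0)$. There is a closed immersion $W\times\AA^1\to D_W$, along which the functions $g/t$ vanish for all $g\in I$.
\end{num}

\begin{lm}\label{lm:dilatation}
Let $h\in\CC[z]$. There are a smooth affine scheme $N$, a morphism $N\to\AA^M$ which is an isomorphism over $\{h\ne0\}$, and a lift $W\to N$ of the inclusion, with the following property. Every $g\in I$ can be written on $N$ as $h^2g'$, where $g'$ is regular and vanishes on $W$.
\end{lm}

\begin{proof}
Let $N\subset D_W$ be the hypersurface $t=h^2$. Where $h\ne0$, it is the graph of $h^2$. Where $h=0$, the differential of $t-h^2$ is $dt\ne0$. Hence $N$ is smooth. Map $w\in W$ to $(w,h(w)^2)\in W\times\AA^1$, and put $g'=g/t$.
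\end{proof}

\begin{df}
A \emph{smooth stable model} of a variety $C$ is a morphism $\varpi:V\to C$, where $V$ is a smooth variety birational over $C$ to $\AA^M\times C$ for some $M$.
\end{df}

\begin{prop}\label{prop:model}
Let $\varphi:W\to C$ be a morphism of affine varieties, with $W$ smooth and $\varphi(W)\not\subset\Sing C$. Then $\varphi$ factors through a smooth stable model of $C$.
\end{prop}

\begin{proof}
Let $C\subset\AA^d$ have codimension $c$, and choose $w_0\in W$ such that $\varphi(w_0)$ is a smooth point. After permuting the coordinates, write $x=(x',x'')\in\AA^c\times\AA^{d-c}$ and choose $P=(P_1,\dots,P_c)$ in the ideal of $C$ such that $\partial P/\partial x'$ is invertible at $\varphi(w_0)$. The scheme $C'=\{P=0\}$ coincides with $C$ near this point.

Embed $W$ in $\AA^M$ and extend $\varphi$ to $\Phi=(\Phi',\Phi''):\AA^M\to\AA^d$. Put
\[
J=\frac{\partial P}{\partial x'}(\Phi),\qquad h=\det J,
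\]
and let $J^*$ be the adjugate of $J$. Then $h(w_0)\ne0$. The components of $P(\Phi)$ vanish on $W$. On the scheme $N$ of Lemma~\ref{lm:dilatation} we therefore have $P(\Phi)=h^2e$, with $e|_W=0$.

On $N\times\AA^d$, with coordinates $u=(u',u'')$ on the second factor, set
\begin{equation}\label{eq:substitution}
x'=\Phi'+hJ^*u',\qquad x''=\Phi''+h^2u''.
\end{equation}
Both increments are divisible by $h$, and $JJ^*=h\cdot\mathrm{Id}$. Taylor's formula gives $P(x)=h^2R$, where
\[
R=e+u'+\frac{\partial P}{\partial x''}(\Phi)\,u''+(\text{terms of degree at least $2$ in $u$})
\]
is regular on $N\times\AA^d$. The scheme $V'=\{R=0\}$ contains $W\times\{0\}$. It is smooth along $W\times\{0\}$, because $\partial R/\partial u'$ is the identity there. Let $V$ be the connected component of its smooth locus which contains $W\times\{0\}$.

Over $\{h\ne0\}$ the substitution \eqref{eq:substitution} is invertible, and identifies $V'$ with $\{h\ne0\}\times C'$. It sends $(w_0,0)$ to $(w_0,\varphi(w_0))$. Thus a nonempty open subset of $V$ is identified with an open subset of $\AA^M\times C$. By density, $x$ maps all of $V$ into $C$. Its restriction to $W\times\{0\}$ is $\varphi$.
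\end{proof}

\subsection{Lifting holomorphic maps}

\begin{thm}\label{thm:lift}
Let $C$ be an affine variety, $K\subset\CC^m$ a compact convex set, and $F:K\to C$ an admissible holomorphic map. There are a smooth stable model $\varpi:V\to C$ and a holomorphic map $f:K\to V$ such that $F=\varpi\circ f$.
\end{thm}

\begin{proof}
Enlarging $K$ slightly, we may assume that it is a convex polytope. By Frisch's theorem \cite{Fri}, the ring $\cO(K)$ of germs of holomorphic functions along $K$ is noetherian. Its maximal ideals correspond to the points of $K$, and the completions at these ideals are power series rings. So $\cO(K)$ is regular.

Popescu's theorem \cite{Pop,Swan} implies that a regular noetherian $\CC$-algebra is a filtered colimit of smooth $\CC$-algebras. Hence $F^*:\CC[C]\to\cO(K)$ factors through a smooth $\CC$-algebra. In other words $F=\varphi\circ F'$, where $F'$ is a holomorphic map to a smooth affine scheme $W$ and $\varphi:W\to C$ is a morphism. As $K$ is connected, we may take $W$ irreducible. Admissibility gives $\varphi(W)\not\subset\Sing C$, and Proposition~\ref{prop:model} applies.
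\end{proof}

\section{Construction of meromorphic approximations}\label{sec:construction}

Throughout this section, $Y$ is a smooth projective rationally connected variety of dimension $n\ge1$.

\subsection{Links and free curves}

\begin{df}
Let $U$ be a connected complex manifold. Two holomorphic maps $\alpha,\beta:U\to Y$ are \emph{linked} if there is a meromorphic map $\gamma:U\times\PP^1\dashrightarrow Y$, holomorphic near $U\times\{0,\infty\}$, such that $\gamma(\cdot,\infty)=\alpha$ and $\gamma(\cdot,0)=\beta$.
\end{df}

This relation is symmetric. By Paragraph~\ref{num:mero}, it is preserved by pullback along holomorphic maps.

\begin{num}\label{num:span}
Every point $x\in Y$ is the value at $0$ of a very free curve $c$ \cite[IV.3.9]{KolBook}. Since $H^1(\PP^1,c^*T_Y(-2))=0$, the velocities at $0$ of the deformations of $c$ through $x$ fill an open subset of $T_xY$. In particular, the velocities of free curves through $x$ span $T_xY$.
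\end{num}

\begin{num}\label{num:teeth}
Fix a free curve $c$. Evaluation at $0$ is a smooth morphism $\operatorname{Mor}(\PP^1,Y)\to Y$ near $c$ \cite[II.3.5.4]{KolBook}. We can therefore choose a locally closed subvariety $Z\subset\operatorname{Mor}(\PP^1,Y)$, containing $c$, which is \'etale over $Y$. By Zariski's main theorem, $Z$ is open in a projective variety $\overline Z$, and evaluation extends to a finite morphism $q:\overline Z\to Y$. Let $\nu$ be its degree, and put $\Sigma=\overline Z\smallsetminus Z$.

Embed the projective space containing $\overline Z$ as a real algebraic submanifold of a Euclidean space. Let $d(p)$ be the distance from $p$ to $\Sigma$, or $1$ if $\Sigma$ is empty. The functions
\[
p\mapsto\|(dq_p)^{-1}\|,\qquad p\mapsto\max_{|u|\le1}\|p'(u)\|
\]
are continuous and semialgebraic on $Z$. By \L ojasiewicz's inequality \cite[\S2.6]{BCR}, they are bounded by a constant times a negative power of $d(p)$.

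It follows that a path starting at $q(p)$, of length at most a small constant times a sufficiently high power of $d(p)$, lifts to $Z$ and stays within $d(p)/2$ of $p$. Lifting radial geodesics, we obtain a holomorphic section $\sigma_p$ of $q$ through $p$, defined on a ball of that radius. The velocities of the curves $\sigma_p(x)$ on $\{|u|\le1\}$ are again bounded by a constant times a negative power of $d(p)$.
\end{num}

\subsection{Smoothing combs in families}
We attach all $\nu$ conjugate curves to a constant curve, and smooth the resulting comb. As the base point varies, these curves may degenerate and their points of attachment may collide. The scales below are chosen so that the estimates remain uniform.

\begin{prop}\label{prop:comb}
Let $U\subset\CC^k$ be open and convex, $f:U\to Y$ a holomorphic submersion, $L\subset U$ a compact convex set, and $z_0\in L$. Let $c$ be a free curve with $c(0)=f(z_0)$. There are a convex neighbourhood $U'$ of $L$, a disc $\Delta$ about $0$, and linked holomorphic maps $\alpha,\beta:U'\times\Delta\to Y$ such that
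\[
\alpha(z,0)=\beta(z,0)=f(z),\qquad(\partial_s\beta-\partial_s\alpha)(z_0,0)=\kappa\,c'(0)
\]
for some $\kappa\in\CC^*$.
\end{prop}

\begin{proof}
We use the notation of Paragraph~\ref{num:teeth}. Choose a convex neighbourhood $U'\Subset U$ of $L$, and a chart $E$ along $f$ on its closure.

\emph{Step 1: the points of attachment.}
The space $\widetilde U=U\times_Y\overline Z$ is finite over $U$, hence Stein. For $(z,p)\in\widetilde U$ with $z\in U'$ and $p\in Z$, define $c_{z,p}$ and $a_{z,p}$ by
\[
c_{z,p}(\xi,u)=\sigma_p(E(z,\xi))(u),\qquad E\bigl(z,\xi+a_{z,p}(\xi,u)\bigr)=c_{z,p}(\xi,u).
\]
By Paragraph~\ref{num:teeth}, there is a function $e(p)=e_0\,d(p)^{a}$, with $e_0>0$ and $a$ a positive integer, having the following properties. The map $c_{z,p}$ is defined for $|\xi|<e(p)$ and $u\in\PP^1$. The map $a_{z,p}$ is defined for $|\xi|,|u|<e(p)$, and satisfies
\begin{equation}\label{eq:a}
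|a_{z,p}(\xi,u)|\le|u|/e(p).
\end{equation}

Since $f$ is a submersion, there is $z_1\in U'\smallsetminus\{z_0\}$ with $f(z_1)\notin q(\Sigma)$. Choose $\theta\in\cO(\widetilde U)$ such that:
\begin{enumerate}
\item $|\theta(z,p)|\le\min(e(p),1/10)$ for $z\in U'$;
\item $\theta_0:=\theta(z_0,c)\ne0$, while $\theta$ vanishes at the other points over $z_0$;
\item $\theta$ has distinct nonzero values at the points over $z_1$.
\end{enumerate}
Cartan's Theorem B provides a section of the $a$-th power of the ideal pulled back from $\Sigma$ which satisfies (2) and (3). A small multiple of it satisfies (1).

Let $U^\circ\subset U'$ be the set where $f(z)\notin q(\Sigma)$ and the values $\theta_1,\dots,\theta_\nu$ of $\theta$ over $z$ are distinct and nonzero. The symmetric functions of the $\theta_i$ are bounded, so they extend holomorphically to $U'$. By (3), the complement of $U^\circ$ is thus a proper analytic subset.

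Fix $z\in U^\circ$, and write $c_i,a_i$ for the maps attached to the $i$-th point over $z$. Put $r_i=\theta_i^2\prod_{j\ne i}(\theta_i-\theta_j)$. Then
\begin{equation}\label{eq:r}
|r_i|\le\tfrac1{10}|\theta_i|,\qquad|r_i|\le\tfrac1{10}|\theta_i|\,|\theta_i-\theta_j|\quad(j\ne i).
\end{equation}
The discs $D_i=\{t=\theta_i+r_i\tau:|\tau|\le1\}$ are disjoint and lie in $\{|t|<1/2\}$. By \eqref{eq:a} and (1), the map
\[
b_i(\eta,u)=\theta_i^{-1}a_i(\theta_i\eta,\theta_i^2u)
\]
is holomorphic for $|\eta|,|u|<1$, and $|b_i(\eta,u)|\le|u|$.

\emph{Step 2: the matching equation.}
Let $\cA$ be the Banach algebra of Laurent series in $\tau$ with absolutely summable coefficients. Write $\cA=\cA_-\oplus\cA_+$ for the decomposition into negative and nonnegative powers, with projections $\pi_\pm$. Tuples are given the maximum norm.

The unknowns are $\phi_i\in\cA_-^n$ and $\psi_i\in\cA_+^n$, for $1\le i\le\nu$. Write $\phi_i(\tau)=\Phi_i(1/\tau)$. Outside the interiors of the discs, set
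\begin{equation}\label{eq:xi}
\xi(t)=\sum_j\theta_j\left[\Phi_j\Bigl(\frac{r_j}{t-\theta_j}\Bigr)-\Phi_j\Bigl(-\frac{r_j}{\theta_j}\Bigr)\right].
\end{equation}
On $\partial D_i$ this equals $\theta_i(\phi_i+\Lambda_i\phi)$, where
\[
\Lambda_i\phi=-\Phi_i\Bigl(-\frac{r_i}{\theta_i}\Bigr)+\sum_{j\ne i}\frac{\theta_j}{\theta_i}\left[\Phi_j(w_{ij})-\Phi_j\Bigl(-\frac{r_j}{\theta_j}\Bigr)\right],\qquad w_{ij}=\frac{r_j}{\theta_i-\theta_j+r_i\tau}.
\]
By \eqref{eq:r}, the element $w_{ij}$ lies in $\cA_+$, both $\|w_{ij}\|$ and $|r_j/\theta_j|$ are at most $1/2$, and
\[
\Bigl\|w_{ij}+\frac{r_j}{\theta_j}\Bigr\|=\Bigl\|\frac{r_j}{\theta_j}\cdot\frac{\theta_i+r_i\tau}{\theta_i-\theta_j+r_i\tau}\Bigr\|\le|\theta_i|.
\]
On the ball of radius $1/2$ in $\cA_+$, the map $\Phi_j$ has Lipschitz constant at most $\|\phi_j\|$. Hence $\Lambda_i\phi\in\cA_+^n$ and $\|\Lambda_i\phi\|\le\nu\|\phi\|$.

We solve
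\begin{equation}\label{eq:match}
\phi_i+\Lambda_i\phi=\psi_i+B_i(\psi),\qquad B_i(\psi):=b_i(\psi_i,s/\tau).
\end{equation}
This system is equivalent to
\[
\phi=\pi_-B(\psi),\qquad\psi=\Lambda\pi_-B(\psi)-\pi_+B(\psi).
\]
The Taylor coefficients of $b_i$ are bounded by $1$, and $b_i(\eta,0)=0$. So for $\|\psi\|\le1/2$ and $|s|\le1/2$, the norm and the Lipschitz constant of $B$ are at most $C_n|s|$, where $C_n$ depends only on $n$.

The contraction principle gives a unique solution with $\|\psi\|\le1/2$, for $s$ in a disc $\Delta$ depending only on $n$ and $\nu$. It is $O(|s|)$, uniformly in $z$. Locally on $U^\circ\times\Delta$ it depends holomorphically on $(z,s)$, and by uniqueness $\xi$ does not depend on the numbering of the $\theta_i$. Shrinking $\Delta$, we may assume that $|\xi|\le1/2$.

\emph{Step 3: the link.}
For $z\in U^\circ$ and $s\ne0$, define
\[
\gamma(z,s,t)=\begin{cases}
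E(z,\xi(t))&\text{if $t$ is outside the discs},\\
c_i\bigl(\theta_i\psi_i(\tau),\,\theta_i^2s/\tau\bigr)&\text{if $t=\theta_i+r_i\tau\in D_i$}.
\end{cases}
\]
By \eqref{eq:match} the two expressions agree on $\partial D_i$. So $\gamma(z,s,\cdot)$ is holomorphic on $\PP^1$, by Morera's theorem. It varies continuously with $(z,s)$ in the connected set $U^\circ\times(\Delta\smallsetminus0)$, so its degree is constant.

On $U^\circ\times\Delta\times\{1/2<|t|\le\infty\}$ the function $\xi$ is bounded and holomorphic. It therefore extends over $U'$. By Lemma~\ref{lm:rational}, $\gamma$ extends meromorphically to $U'\times\Delta\times\PP^1$, and it is holomorphic where $|t|>1/2$. After a translation in $t$, it links
\[
\alpha=\gamma(\cdot,\cdot,\infty)\quad\text{and}\quad\beta=\gamma(\cdot,\cdot,1).
\]
Both maps equal $f$ at $s=0$.

\emph{Step 4: the derivative.}
Put $v_j=\partial_ua_j(0,0)$, so that $|\theta_jv_j|\le1$. Since $\psi=O(|s|)$, we have $\phi_j=s\theta_jv_j/\tau+O(|s|^2)$. Formula \eqref{eq:xi} gives
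\[
\partial_s\bigl(\xi(1)-\xi(\infty)\bigr)\big|_{s=0}=\sum_j\frac{\theta_jr_j}{1-\theta_j}\,(\theta_jv_j).
\]
Let $z$ tend to $z_0$ in $U^\circ$. As $q$ is finite, and \'etale at $c$, exactly one point over $z$ tends to $(z_0,c)$. For all the others, $\theta_j$ tends to $0$ by (2). The sum therefore tends to $\theta_0^{\nu+3}(1-\theta_0)^{-1}v$, where $\partial_\xi E(z_0,0)\,v=c'(0)$.
\end{proof}

\subsection{Chains of links}

\begin{prop}\label{prop:chain}
Let $L\subset\CC^k$ be a compact convex set with nonempty interior $L^\circ$, and $f:L\to Y$ a holomorphic submersion. For every $\eta>0$ there is $\varepsilon>0$ with the following property. Every holomorphic map $f':L^\circ\to Y$ which is uniformly $\varepsilon$-close to $f$ is joined to $f$ by a finite chain of links on $L^\circ$, all of whose terms are $\eta$-close to $f$.
\end{prop}

\begin{proof}
By Paragraph~\ref{num:span}, Proposition~\ref{prop:comb} and compactness, there are pairs $(\alpha_j,\beta_j)$, $1\le j\le J$, such that the sections $V_j=(\partial_s\beta_j-\partial_s\alpha_j)|_{s=0}$ span $f^*T_Y$ on $L$.

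Since $f$ is a submersion, Paragraph~\ref{num:inverse} provides holomorphic maps $Z_j(z,s)$ and $T_j(z,s)$ to $\CC^k$, defined near $L\times\{0\}$ and equal to $z$ at $s=0$, such that
\[
\alpha_j(Z_j(z,s),s)=f(z),\qquad\beta_j(Z_j(z,s),s)=f(T_j(z,s)).
\]
Thus the maps $(z,s)\mapsto f(z)$ and $(z,s)\mapsto f(T_j(z,s))$ are linked. Differentiating the two identities gives $df(\partial_sT_j)=V_j$ at $s=0$.

For $s\in\CC^J$ small, put $T^0(z,s)=z$ and $T^j(z,s)=T_j(T^{j-1}(z,s),s_j)$. The map $s\mapsto f(T^J(z,s))$ is a submersion at $0$. By Paragraph~\ref{num:inverse} again, every $f'$ close enough to $f$ has the form $f(T^J(z,s(z)))$, with $s(z)$ holomorphic and uniformly small. The maps $z\mapsto f(T^j(z,s(z)))$ form the required chain.
\end{proof}

\subsection{Enlarging the domain in one direction}

\begin{prop}\label{prop:wall}
Let $Q\subset\CC^m$ be a compact convex set and $y$ an affine function, and assume that $K=Q\cap\{|y|\le1\}$ is nonempty. Let $f:K\to Y$ be holomorphic, $A\subset K$ finite, $\mu\ge0$ an integer, and $\varepsilon>0$. There is a meromorphic map $g$ from a convex neighbourhood of $Q$ to $Y$ which is holomorphic on $K$, is $\varepsilon$-close to $f$ on $K$, and has the same $\mu$-jets as $f$ on $A$.
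\end{prop}

\begin{proof}
\emph{Step 1: a chain of charts.}
Choose compact convex neighbourhoods $K_2\Subset K_1$ of $K$, and a chart $E$ along $f$ on $K_1$. Fix $z_0\in K$ and put
\[
E_\lambda(z,\xi)=E(z_0+\lambda(z-z_0),\xi),\qquad0\le\lambda\le1.
\]
These maps are submersions on $K_1\times\overline\BB$. By Proposition~\ref{prop:chain} and the connectedness of $[0,1]$, there is a chain of links
\[
E_0=E^0,\ E^1,\ \dots,\ E^l=E\qquad(l\ge1)
\]
on $K_1^\circ\times\BB$, each term of which is as close as we wish to some $E_\lambda$. By the Cauchy estimates, we may assume that every $\partial_\xi E^i$ is invertible on $K_2\times\frac12\overline\BB$. Let $\gamma_i$ be a link with value $E^{i-1}$ at $\infty$ and $E^i$ at $0$. The map $E^0$ does not depend on $z$, so it is defined for all $z\in\CC^m$.

\emph{Step 2: approximate solutions.}
Choose a smoothly bounded, strongly convex domain $\Omega\supset Q$ and a number $\rho_0>1$ such that $\overline\Omega\cap\{|y|\le\rho_0\}\subset K_2$. Choose $\rho_0>\rho_1>\dots>\rho_l>1$, and intervals $[a_i,b_i]\subset(\rho_{i+1},\rho_i)$ with $a_i<b_i$, for $0\le i<l$. Cover $\Omega$ by the sets
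\[
\Omega_i=\Omega\cap\{a_i<|y|<b_{i-1}\},\qquad0\le i\le l,
\]
where $b_{-1}=\infty$ and $a_l=-1$. The only overlaps are $O_i=\Omega_i\cap\Omega_{i+1}=\Omega\cap\{a_i<|y|<b_i\}$.

For a large integer $k$, put $G_0=E^0$ and
\[
G_i(z,\xi)=\gamma_i\bigl(z,\xi,(y(z)/\rho_i)^k\bigr),\qquad1\le i\le l.
\]
On $\overline{O_i}\times\frac12\overline\BB$, both $G_i$ and $G_{i+1}$ are holomorphic for large $k$, and converge uniformly to $E^i$. By the inverse function theorem,
\[
G_i(z,\xi)=G_{i+1}\bigl(z,\xi+R_i(z,\xi)\bigr)\qquad(z\in O_i,\ |\xi|\le\tfrac14),
\]
where $R_i$ is holomorphic and tends uniformly to $0$ as $k\to\infty$. So does $\partial_\xi R_i$ for $|\xi|\le1/8$.

On a fixed neighbourhood of $K$, the map $G_l$ converges to $E$. So $f(z)=G_l(z,\zeta(z))$ there, with $\zeta$ holomorphic and tending to $0$. Fix a linear operator assigning an interpolating polynomial to each collection of $\mu$-jets on $A$. Let $P$ be the polynomial map assigned to $\zeta$. It tends to $0$ uniformly on $\Omega$.

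\emph{Step 3: gluing.}
There is a bounded linear operator
\[
S:\prod_{i<l}H^\infty(O_i)^n\longrightarrow\prod_{i\le l}H^\infty(\Omega_i)^n
\]
such that $(\xi_i)=S(c_i)$ satisfies $\xi_{i+1}-\xi_i=c_i$ on $O_i$, and $\xi_l$ has vanishing $\mu$-jets on $A$. Indeed, cutoff functions of $|y|$ give a bounded smooth solution of the first equations. Its $\bar\partial$ is a bounded closed form on $\Omega$. On a strongly pseudoconvex domain, $\bar\partial$ has a linear solution operator bounded in the supremum norm \cite[Chap.~2]{HL}, and we use it to make the solution holomorphic. Finally, we subtract from every $\xi_i$ the polynomial interpolating $\xi_l$ on $A$.

The operator $S$ does not depend on $k$. For large $k$, the contraction principle therefore solves
\[
(\xi_i)_i=(P)_i+S\bigl(R_i(\cdot,\xi_i(\cdot))\bigr)_i
\]
in the ball of radius $1/8$, and the solution tends to $0$ as $k\to\infty$. It satisfies $\xi_{i+1}=\xi_i+R_i(\cdot,\xi_i)$ on $O_i$. Hence the expressions
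\[
g(z)=G_i(z,\xi_i(z)),\qquad z\in\Omega_i,
\]
agree on the overlaps.

Consider the set of $z$ at which the argument of the relevant $\gamma_i$ is a point of indeterminacy. This is a closed analytic subset of $\Omega$, disjoint from the overlaps and from $K$. It is nowhere dense, because $\Omega$ is connected. By Paragraph~\ref{num:mero}, $g$ is meromorphic on $\Omega$. It is holomorphic on $K$ and converges there to $f$. Since $\xi_l$ and $\zeta$ have the same $\mu$-jets on $A$, so do $g$ and $f$.
\end{proof}

\section{Main results and applications}\label{sec:main}

\subsection{Approximation by entire maps}

\begin{lm}\label{lm:step}
Let $C$ be a rationally connected cone, and let $K=Q\cap\{|y|\le1\}$, $A$ and $\mu$ be as in Proposition~\ref{prop:wall}. Every admissible holomorphic map $F:K\to C$ is a uniform limit on $K$ of holomorphic maps $Q\to C$ having the same $\mu$-jets on $A$.
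\end{lm}

\begin{proof}
We may assume that $C$ is not a point. Write $F=\varpi\circ f$ with $f:K\to V$, as in Theorem~\ref{thm:lift}. By Hironaka's theorem, $V$ is open in a smooth projective variety $Y$. This variety is birational to $\AA^M\times C$, so it is rationally connected.

Proposition~\ref{prop:wall} gives a meromorphic map $g:\Omega\dashrightarrow Y$, on a convex neighbourhood $\Omega$ of $Q$, which approximates and interpolates $f$. We may assume that $g(K)\subset V$. The coordinates of $\varpi\circ g$ are then meromorphic functions on $\Omega$. They satisfy the equations of $C$, and are holomorphic and close to those of $F$ on $K$.

The sum of their polar divisors is disjoint from $K$. As $\Omega$ is convex, it is the divisor of a holomorphic function $h$. Near $K$ we can write $h=e^u$. By the Oka--Weil theorem, there is a polynomial $P$ close to $u$ on $K$, with the same $\mu$-jets on $A$. Put
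\[
G=(he^{-P})\cdot(\varpi\circ g),
\]
where the dot denotes the weighted action. All the weights are positive, so $G$ is holomorphic on $\Omega$. It takes its values in $C$. The function $he^{-P}$ is close to $1$ on $K$, and has the $\mu$-jets of $1$ on $A$. Thus $G$ has the required properties.
\end{proof}

\begin{thm}\label{thm:main}
Let $C$ be a rationally connected cone, $K\subset\CC^m$ a compact convex set, and $F:K\to C$ an admissible holomorphic map. Let $A\subset K$ be finite, $\mu\ge0$ and $\varepsilon>0$. There is an entire map $G:\CC^m\to C$ which satisfies $|G-F|<\varepsilon$ on $K$ and has the same $\mu$-jets as $F$ on $A$.
\end{thm}

\begin{proof}
After enlarging $K$ slightly and adding a point to $A$, we may assume that $F$ sends some point of $A$ to a smooth point of $C$. Every map which agrees with $F$ on $A$ is then admissible.

Let $B\supset K$ be a closed ball. For each point outside $K$, there is an affine function with modulus at most $1$ on $K$ and greater than $1$ at that point. By compactness, we find affine functions $y_1,\dots,y_J$ such that the sets
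\[
K_j=B\cap\{|y_1|\le1,\dots,|y_j|\le1\}
\]
contain $K$, and $F$ is holomorphic on $K_J$. We have $K_0=B$ and $K_j=K_{j-1}\cap\{|y_j|\le1\}$. Applying Lemma~\ref{lm:step} $J$ times, we approximate $F$ on $K$ by a holomorphic map $B\to C$ with the same $\mu$-jets on $A$.

Now exhaust $\CC^m$ by closed balls $B_1\subset B_2\subset\cdots$ containing $B_0=K$. Starting with $F_0=F$, we obtain holomorphic maps $F_j:B_j\to C$, with the prescribed jets, such that $|F_{j+1}-F_j|<2^{-j-2}\varepsilon$ on $B_j$. They converge locally uniformly to an entire map $G$. It takes its values in $C$, since $C$ is closed.
\end{proof}

\begin{cor}\label{cor:artin}
Let $C$ be a rationally connected cone, and $\hat x\in C(\CC[[z_1,\dots,z_m]])$ a point which does not factor through $\Sing C$. For every $\mu$, there is an entire map $\CC^m\to C$ whose $\mu$-jet at $0$ is that of $\hat x$.
\end{cor}

\begin{proof}
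Choose a polynomial $\delta$ vanishing on $\Sing C$ such that $\delta(\hat x)\ne0$. We may assume that $\mu$ exceeds the order of $\delta(\hat x)$. By Artin's theorem \cite{Artin}, there is a convergent solution with the same $\mu$-jet. It is admissible, and Theorem~\ref{thm:main} applies with $K=A=\{0\}$.
\end{proof}

\subsection{Approximation by algebraic maps}

\begin{num}\label{num:elliptic}
We use two results on smooth targets. Every smooth projective rational complex variety is algebraically elliptic \cite{Ban}. Every holomorphic map from a compact convex subset of $\CC^m$ to an algebraically elliptic manifold $Y$ is a uniform limit of morphisms $\AA^m\to Y$ (see \cite{ForFlex} or \cite[\S6.15]{ForBook}).
\end{num}

\begin{thm}\label{thm:poly}
Let $X$ be a stably rational variety which is either a cone or projective. Every admissible holomorphic map from a compact convex set $K\subset\CC^m$ to $X$ is a uniform limit on $K$ of morphisms $\AA^m\to X$.
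\end{thm}

\begin{proof}
Suppose first that $X$ is a cone, and write the given map as $\varpi\circ f$ with $f:K\to V$, by Theorem~\ref{thm:lift}. After multiplying $V$ by an affine space, we may assume that it is rational. Let $Y$ be a smooth projective compactification of $V$. By Paragraph~\ref{num:elliptic}, we can approximate $f$ by a morphism $g:\AA^m\to Y$.

The coordinates of $\varpi\circ g$ are rational functions which are regular on $K$. So they have a common denominator $h$ with no zero on $K$. Let $P$ be a polynomial close to $1/h$ on $K$. Then $(hP)\cdot(\varpi\circ g)$ is the required polynomial map.

Suppose next that $X$ is projective. Line bundles are trivial near $K$, so the given map lifts to an admissible map into the affine cone over $X$ which avoids the vertex. Construct a rational $V$ as above, and remove from it the preimage of the vertex. Choose the compactification $Y$ so that $V\to X$ extends to a morphism $Y\to X$. Approximating $f$ by a morphism to $Y$ and composing gives the result.
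\end{proof}

\subsection{Examples}

\begin{ex}\label{ex:fano}\emph{Fano complete intersections.}
Let $P_1,\dots,P_c$ be forms defining a smooth complete intersection $X\subset\PP^N$, with $\sum\deg P_i\le N$. Then $X$ is rationally connected \cite[V.2.13]{KolBook}, and every nonzero map to its cone is admissible. So every holomorphic solution of $P_1=\dots=P_c=0$ on a compact convex set is a uniform limit of entire solutions, whatever the common zeros of its coordinates.

If $\dim X>0$ and $\sum\deg P_i\ge N+2$, this fails. Indeed, approximating a lift of a local parametrization of $X$ would give a nondegenerate meromorphic map from $\CC^{\dim X}$ to a manifold of general type. No such map exists \cite{KO}.
\end{ex}

\begin{ex}\emph{Quotients.}
Let a reductive group $H$, for instance a finite group, act linearly on $\CC^N$. The spectrum of the invariant ring is a unirational cone. Theorem~\ref{thm:main} applies to all admissible maps into it, including those which do not lift to $\CC^N$.
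\end{ex}

\begin{ex}\label{ex:matrices}\emph{Matrices.}
The matrices of a given size and of rank at most $r$ form a rational cone, which is smooth where the rank is exactly $r$. A holomorphic matrix is admissible for the cone given by its generic rank. By Theorem~\ref{thm:poly}, a holomorphic matrix of rank at most $r$ near a compact convex set is a uniform limit of polynomial matrices of rank at most $r$.

Similarly, the closure of a conjugacy class of nilpotent matrices is a rational cone, being birational to the cotangent bundle of a flag variety. Using the generic Jordan type, we see that a holomorphic matrix with $F^k=0$ is a uniform limit of polynomial matrices with $G^k=0$.
\end{ex}

\begin{ex}\label{ex:hopf}\emph{Singular points which cannot be avoided.}
Let $C=\{x_0x_2=x_1^2\}$, and let $F=(z_1^2,z_1z_2,z_2^2)$ on the closed Euclidean unit ball of $\CC^2$. On the boundary sphere, $F$ induces the Hopf map to the conic $\PP^1$. Suppose that a map close to $F$ avoided the vertex, or lifted to the blow-up of the vertex. It would induce a map from the whole ball to $\PP^1$, and the Hopf map would be null-homotopic. So no such map exists.
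\end{ex}

\begin{ex}\label{ex:237}\emph{A smooth locus with few entire curves.}
The surface $x^2+y^3+z^7=0$ is a rational cone, with weights $(21,14,6)$. By Theorem~\ref{thm:poly}, all its holomorphic discs are limits of polynomial curves. However, $\frac12+\frac13+\frac17<1$, so Nevanlinna's second main theorem forces $(x^2:z^7)$ to be constant on every entire curve avoiding the vertex. The curves which closely approximate a disc with $(x^2:z^7)$ nonconstant must therefore pass through the vertex.
\end{ex}

\begin{ex}\label{ex:admissible}\emph{Admissibility is necessary.}
Put $q=x_2^4-x_0^4-x_1^4$, and let $C\subset\CC^5$ be the cone
\[
x_0\,q^2=x_1\,u^2v^6.
\]
It is rational: with $\sigma=q/(uv^3)$, we have $x_1=\sigma^2x_0$ and $u=q/(\sigma v^3)$. On the disc $|z|\le1/2$, consider
\[
F(z)=(x_0,x_1,x_2,u,v)=\bigl(1,\ z,\ (1+z^4)^{1/4},\ 0,\ 1\bigr).
\]
Let $G:\CC\to C$ be an entire map close to $F$. On the disc, its coordinates $x_0$ and $v$ have no zero, while $x_1$ has a simple zero. Comparing the parity of the orders of vanishing on the two sides of the equation shows that $u$ and $q$ vanish identically along $G$. Thus $(x_0:x_1:x_2)$ is an entire curve in a smooth plane quartic. It is constant by Picard's theorem, which contradicts the closeness of $x_1/x_0$ to $z$.
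\end{ex}

\end{document}
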